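\documentclass{amsart}
\usepackage{mathrsfs,amssymb,array}

\newtheorem{Theorem}{Theorem}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\e{\mathbf e}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\T{\mathcal T}
\def\CC{\mathscr C}
\def\DD{\mathscr D}
\def\FF{\mathscr F}
\def\RR{\mathscr R}
\def\Sy{\mathscr S}
\def\div{\operatorname{div}}
\def\ord{\operatorname{ord}}
\def\gr{\operatorname{gr}}
\def\wt{\operatorname{wt}}
\def\lcm{\operatorname{lcm}}

\begin{document}

\title[The full group of modular units on $X_1(N)$]{The full group of
modular units and the cuspidal class number of $X_1(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every level $N$ we construct an explicit basis for the group of all
modular units on $X_1(N)$, with no restriction on the support of the
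divisor or on the field of definition. It is built from Siegel
functions and from explicit square roots of their products. We deduce a
closed formula, including the exact power of $2$, for the order of the
full cuspidal subgroup of $J_1(N)$. The same method determines the
modular units and the cuspidal class numbers of all the curves $X(M)$
and $X_1(n,M)$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{modular unit} on a modular curve is a nonzero function whose
divisor is supported on the cusps. By the theorem of Manin and
Drinfeld, the divisors of these functions have finite index in the
group of cuspidal divisors of degree $0$. The quotient is the
\emph{cuspidal group} of the curve, and its order is the \emph{cuspidal
class number}.

For $\Gamma(N)$, Kubert and Lang \cite{KL} proved that Siegel functions
generate the modular units up to $2$-cotorsion, and they computed the
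cuspidal class number of $X(p^r)$ for primes $p\ge5$. At composite
levels, square roots of products of Siegel functions intervene. These
were studied by Kubert \cite{Kubert}; see also \cite{Beeson}.

For $\Gamma_1(N)$, three nested groups of units have been considered.
The smallest consists of the units with divisors supported above the
cusp $\infty$ of $X_0(N)$. Yu \cite{Yu} found the corresponding class
number, and Yang \cite[Theorems 1--5]{Yang} constructed a basis for
every $N$. The $p$-primary structure at level $p^r$, for regular $p$,
was then obtained in \cite{YY}. The second group consists of the units
defined over $\Q$. Streng \cite{Streng} gave a basis for it, and
Brunault \cite{Brunault} deduced the order of the associated class
group. According to \cite{NNWZZ}, that class group is the whole
rational torsion subgroup of $J_1(N)$.

The third group is the group $\FF_1(N)$ of all modular units, modulo
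constants. For $N\ge5$ the three ranks are
$$
 \frac{\phi(N)}2-1,\qquad \Big\lfloor\frac N2\Big\rfloor,\qquad
 \frac12\sum_{d\mid N}\phi(d)\phi(N/d)-1.
$$
Takagi \cite{T1,T2,T3,T4} determined the full cuspidal class number
$h_1(N)$ when $N$ is an odd prime power, an odd power of $2$, or twice
a prime. Lupoian gave a basis of $\FF_1(p)$ in \cite{Lup1} and treated
the intermediate curves of prime level in \cite{Lup2}, which also
surveys the literature. As far as we know, neither a basis of
$\FF_1(N)$ nor a formula for $h_1(N)$ has been available for general
$N$, or even for the product of two odd primes.

In this article we settle both problems for every $N$. Theorems
\ref{thm:free} and \ref{thm:basis} extend the main theorem of
\cite{Yang} from the cusps above $\infty$ to all cusps. Theorem
\ref{thm:h} gives $h_1(N)$. For instance, if $N\ge5$ is squarefree with
$k$ odd prime factors, it says that
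\begin{equation}\label{eq:squarefree}
 h_1(N)=\frac{576\,(2,N)^2}{2^{\nu}(12,N)}\prod_{p\mid N}\frac{p^2}{p^2-1}
 \prod_\theta\Bigg(\frac{B_{2,\theta}^2}{16}
 \prod_{p\mid N/f_\theta}\big(p^2-\theta(p)\big)\Bigg)^{2^{\omega(N)-1}}.
\end{equation}
Here $\nu=(2,N)\lfloor2^{k-2}\rfloor$, the $B_{2,\theta}$ are
generalized Bernoulli numbers, and $\theta$ runs over the even
primitive characters of conductor $f_\theta\mid N$, the trivial one
included. Theorem \ref{thm:general} determines the units and the class
number for $\Gamma(n)\cap\Gamma_1(M)$ with $n\mid M$. In particular it
extends the class number formula of Kubert and Lang to $X(M)$ for
arbitrary $M$.

The idea is to cut each Siegel function into two infinite products.
These halves generate a lattice $V$ with an involution, and the modular
units form an explicit subgroup of the invariants. The lattice $V$ and
the lattice of cusps have filtrations with the same graded pieces, and
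the divisor map respects them.

Several ingredients come from earlier work. The integrality argument in
Proposition \ref{prop:criterion} is that of \cite[Chapter 4]{KL} and
\cite{Streng}. The unbounded denominators theorem \cite{CDT} is applied
to roots of modular functions in \cite{NNWZZ} as well. Our recursion
for the square roots adapts the double complex of Anderson
\cite{Anderson} and the classes of Das \cite{Das}. Lemma \ref{lem:W} is
modelled on the bases of cyclotomic units in \cite{GK,Kucera}, and the
index computation on \cite{Sinnott}. The case $d=1$ of Lemma
\ref{lem:det} is essentially the determinant in \cite{Brunault}, where
a proof by filtering according to greatest common divisors is
attributed to H.~Liu.

Section \ref{sec:method} sets up the two lattices and proves a
criterion for modularity. The bases are constructed in Section
\ref{sec:bases}, and $h_1(N)$ is computed in Section \ref{sec:h}.
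Section \ref{sec:general} treats $X(M)$ and $X_1(n,M)$, and Section
\ref{sec:tables} lists some values.

\section{Methodology}\label{sec:method}

\subsection{Notations and conventions}

Throughout, $N\ge5$ and $p$ denotes a prime. We write
$\e(x)=e^{2\pi ix}$, $q=\e(\tau)$, $G_d=(\Z/d\Z)^\times$, and
$\omega(d)$ for the number of primes dividing $d$. We put
$$
 B_2(x)=\{x\}^2-\{x\}+\frac16=\frac1{2\pi^2}\sum_{j\ne0}\frac{\e(jx)}{j^2},
 \qquad I_N=\frac{N^2}2\prod_{p\mid N}(1-p^{-2}).
$$
Thus $I_N$ is the degree of $X_1(N)\to X(1)$. Let $\DD_1(N)$ be the
group of cuspidal divisors of degree $0$, let
$\CC_1(N)=\DD_1(N)/\div\FF_1(N)$, and let $h_1(N)=|\CC_1(N)|$.

Every involution induced by $-1$ is denoted by $c$, and $L^+$ is the
subgroup of $L$ fixed by $c$. For lattices $L,L'$ spanning the same
$\Q$-vector space, $(L:L')=|\det g|$, where $g$ is linear and $gL=L'$.
We write $d\prec d'$ if $d$ has the smaller exponent at the largest
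prime where the factorizations of $d$ and $d'$ differ. This total order
refines divisibility.

Let $A_d$ be the quotient of $\Z[G_d]$ by the sums over the fibres of
the maps $G_d\to G_{d/p}$, $p\mid d$. Then
$A_d=\bigotimes_{p^i\|d}A_{p^i}$, and $A_d=0$ if $2\|d$. Set
$$
 \A_{p^i}=\begin{cases}
 G_{p^i}\setminus\{-1\},&\text{if $i=1$ or $p^i=4$},\\
 \{a\in G_{p^i}:\ p^{i-1}/2<|a|<p^i/2\},&\text{otherwise},
 \end{cases}
$$
and $\A_d=\prod_{p^i\|d}\A_{p^i}\subset G_d$. Since $\A_{p^i}$ omits
one element of each fibre, $\A_d$ gives a basis of $A_d$. The elements
$\sum_a\chi(a)[a]$, with $\chi$ primitive modulo $d$, form a basis of
$A_d\otimes\C$. Hence $\sum_{d\mid n}|\A_d|=\phi(n)$.

Call $d$ \emph{special} if $d=m$ or $d=4m$ with $m$ odd and squarefree.
For such $d$, put
$$
 \epsilon_d=\bigotimes_{p^i\|d}\ \sum_{0<a<p^i/2}[a]\ \in A_d,
 \qquad\text{so that}\qquad c\epsilon_d=(-1)^{\omega(d)}\epsilon_d .
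$$
For $d\mid N$ define
$$
 W_d=A_d\otimes\Z\big[\tfrac dN\Z/\Z\big],\qquad
 c([a]\otimes[\beta])=[-a]\otimes[-\beta].
$$
For $a\in\A_d$, let $a^*\in\A_d$ be obtained by negating those
prime-power components of $a$ that are different from $1$. Choose a set
$\B_d\subset\A_d\times\frac dN\Z/\Z$ containing one pair from each
two-element orbit of $(a,\beta)\mapsto(a^*,-\beta)$.

\begin{Lemma}\label{lem:W}
A basis of $W_d$ consists of the elements $[a]\otimes[\beta]$ and
$c([a]\otimes[\beta])$ with $(a,\beta)\in\B_d$, together with, if $d$
is special, the elements $\epsilon_d\otimes[\beta]$ with $2\beta=0$. In
particular $\epsilon_d\notin(1\pm c)A_d$.
\end{Lemma}

\begin{proof}
Let $j(a)$ be the number of components of $a$ equal to $1$. If $p^i$ is
an odd prime or $4$, then $c[1]=-[1]-\sum_{a\ne\pm1}[a]$ in $A_{p^i}$.
All other basis elements of the groups $A_{p^i}$ are permuted by $c$.
So, modulo basis elements with smaller $j$, we have $c[a]=\pm[a^*]$ and
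$\epsilon_d=[1]$. The one-element orbits are the pairs $(1,\beta)$ with
$2\beta=0$, and $1\in\A_d$ exactly when $d$ is special. The change of
basis is therefore triangular, with diagonal entries $\pm1$. In the
summand $\beta=0$, the line $\Z\epsilon_d$ has a $c$-stable complement,
which gives the last assertion.
\end{proof}

\subsection{Properties of Siegel functions}

For $a\in\Z/d\Z$ and $\beta\in\Q/\Z$, set
$$
 E_{d,a,\beta}=q^{dB_2(a/d)/2}
 \prod_{\substack{n\ge1\\ n\equiv a\ (d)}}(1-\e(\beta)q^n)
 \prod_{\substack{n\ge1\\ n\equiv-a\ (d)}}(1-\e(-\beta)q^n).
$$
Then $E_{d,0,0}=\eta(d\tau)^2$. In all other cases $E_{d,a,\beta}$ is a
constant multiple of the Siegel function $g_{(a/d,\beta)}(d\tau)$. The
functions used in \cite{Yang} are the $E_{N,a,0}$.

We recall from \cite[Chapter 2, \S1]{KL} that, up to roots of unity,
$g_\alpha$ depends only on $\pm\alpha\bmod\Z^2$ and satisfies
$g_\alpha\circ\gamma=g_{\alpha\gamma}$ for $\gamma\in SL_2(\Z)$. Its
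leading exponent is $B_2(\alpha_1)/2$. This has two consequences, which
also hold for $\eta(d\tau)^2$ with the action in weight $1$.

First, let $d\mid N$ and $\beta\in\frac dN\Z/\Z$. If
$\gamma\in\Gamma_0(N)$ has upper left entry $z$, then
\begin{equation}\label{eq:diamond}
 E_{d,a,\beta}|\gamma=\text{constant}\cdot E_{d,za,z^{-1}\beta},
\end{equation}
and the constant is a root of unity when $\gamma\in\Gamma_1(N)$.
Second, if $\gamma\in SL_2(\Z)$ has first column $(u,v)$, then the
leading exponent of $E_{d,a,\beta}|\gamma$ is
\begin{equation}\label{eq:order}
 \frac{(d,v)^2}{2d}B_2\Big(\frac{au}{(d,v)}+\frac v{(d,v)}\beta\Big).
\end{equation}

\subsection{Halves of Siegel functions}

Let $\Sy$ be the free abelian group on the symbols $[d,a,\beta]$, where
$d\ge1$, $a\in\Z/d\Z$ and $\beta\in\Q/\Z$. Let $\Sy_N$ be spanned by
those with $d\mid N$ and $\beta\in\frac dN\Z/\Z$. Define
$c[d,a,\beta]=[d,-a,-\beta]$ and
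\begin{gather*}
 X_p[d,a,\beta]=\sum_{a'\equiv a\ (d)}[pd,a',\beta],\qquad
 Y_p[d,a,\beta]=[pd,pa,\beta],\\
 Z_p[d,a,\beta]=\sum_{p\beta'=\beta}[d,a,\beta'].
\end{gather*}
All these operators commute, and $X_p,Y_p,Z_p$ map $\Sy_n$ into
$\Sy_{pn}$. Put
$$
 \RR_N=\sum_{p\mid N}\big((X_p-1)\Sy_{N/p}+(Y_p-Z_p)\Sy_{N/p}\big),
 \qquad V=\Sy_N/\RR_N.
$$
Define homomorphisms $P$ and $\Phi$ from $\Sy$ to the nowhere vanishing
holomorphic functions on the upper half-plane by
$$
 P[d,a,\beta]=\prod_{\substack{n\ge1\\ n\equiv a\ (d)}}(1-\e(\beta)q^n),
 \qquad \Phi[d,a,\beta]=q^{dB_2(a/d)/4}P[d,a,\beta].
$$
The operator $X_p$ does not change these functions, by the distribution
relation for $B_2$, while $Y_p$ and $Z_p$ both replace $\tau$ by
$p\tau$. So $P$ and $\Phi$ are defined on $V$, and on $V\otimes\Q$ by
the binomial series. Note that
$\Phi((1+c)[d,a,\beta])=E_{d,a,\beta}$. Giving $[d,0,0]$ the weight
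$1/2$ and all other symbols the weight $0$ defines a homomorphism
$\wt:V\to\frac12\Z$.

\begin{Lemma}\label{lem:V}
The symbols $[d,a,\beta]\in\Sy_N$ with $a\in\A_d$ form a basis of $V$.
The map $P$ is injective on $V\otimes\Q$. If $x\in V\otimes\Q$ and the
coefficients of $P(x)$ are algebraic integers, then $x\in V$.
\end{Lemma}

\begin{proof}
If $p\mid(a,d)$, then $[d,a,\beta]=Z_p[d/p,a/p,\beta]$ in $V$. Together
with the relation $X_p=1$, this shows that the sum of the $[d,a,\beta]$
over a fibre of $G_d\to G_{d/p}$ is a combination of symbols with first
entry $d/p$. By induction on $d$, the stated symbols span $V$.

Consider next the symbols $[N/e,a,b/e]$ with $e\mid N$, $a$ arbitrary
and $b\in\A_e$. By the relations $X_p=1$, a symbol whose third entry
$\beta$ has order $e$ is a sum of symbols $[N/e,a,\beta]$. For
$p\mid e$, the relation $(Y_p-Z_p)[N/e,a,p\beta]=0$ expresses the sum
of the $[N/e,a,b/e]$ over a fibre of $G_e\to G_{e/p}$ through symbols
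whose third entries have smaller order. So this second family also
spans $V$. The same induction shows that the numbers $\e(b/e)$, with
$e\mid N$ and $b\in\A_e$, span $\Z[\e(1/N)]$. There are $\phi(N)$ of
them, so they form an integral basis.

If $x$ is a combination of the second family with rational coefficients
$x_{a,\beta}$, then
$$
 P(x)=\prod_{n\ge1}\prod_\beta(1-\e(\beta)q^n)^{x_{n,\beta}}.
$$
Removing the factors of index less than $n$ leaves
$1-\sum_\beta x_{n,\beta}\e(\beta)q^n+\cdots$. By induction on $n$, all
$x_{n,\beta}$ are integers if $P(x)$ is integral, and all vanish if
$P(x)=1$. Hence the second family is a basis and the assertions about
$P$ hold. Both families have $\sum_{d\mid N}|\A_d|N/d$ members, so the
first is a basis too.
\end{proof}

Let $V_{\preceq d}$ and $V_{\prec d}$ be spanned by the symbols with
first entry $\preceq d$ and $\prec d$, respectively. By the lemma and
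its proof, $V_{\preceq d}/V_{\prec d}=W_d$, where $[d,a,\beta]$
corresponds to $[a]\otimes[\beta]$ for $a\in G_d$. We call the image in
$W_d$ of an element of $V_{\preceq d}$ its \emph{leading term}. For a
subgroup $L\subset V$, we write $\gr_dL$ for the image of
$L\cap V_{\preceq d}$ in $W_d$.

\subsection{The divisor map}

The cusps $u/v$ of $X_1(N)$ correspond to the pairs $(u,v)$ with
$v\in\Z/N\Z$ and $u\in G_{(v,N)}$, modulo $\pm1$. The width of $u/v$ is
$N/(v,N)$. Let $D$ be the group of integer-valued functions on these
pairs. Then $D^+$ is the group of cuspidal divisors.

For $d\mid N$, $a\in G_d$ and $\beta\in\frac dN\Z/\Z$, let
$\langle d,a,\beta\rangle$ be the indicator function of the pairs with
$v=N\beta$ and $u\equiv a\bmod d$. Those with $a\in\A_d$ span $D$, by
induction on $d$. For each $v$ there are $\phi((v,N))$ of them, so they
form a basis. Filtering as before, we get
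$D_{\preceq d}/D_{\prec d}=W_d$, and we use the same terminology for
$D$ as for $V$.

For $x\in V$, let $\div x\in D^+\otimes\Q$ be one half of the divisor
of $\Phi((1+c)x)$, the order at a cusp being the width times the
leading exponent. If $x\in V^+$, this is the divisor of $\Phi(x)$. The
valence formula gives
\begin{equation}\label{eq:degree}
 \deg\div x=\wt(x)I_N/12 .
\end{equation}

Let $\T$ be the set of triples $(\chi,e,\psi)$ in which $\chi$ is a
primitive Dirichlet character of conductor $f_\chi$, $e$ is a positive
integer with $ef_\chi\mid N$, and $\psi$ is any character modulo $e$
with $\psi(-1)=\chi(-1)$. Trivial characters are allowed. We write
$L(2,\chi\psi)=\sum_{j\ge1}\chi(j)\psi(j)j^{-2}$.

\begin{Lemma}\label{lem:det}
The map $\div$ preserves the filtrations. The induced endomorphism
$T_d$ of $W_d^+\otimes\Q$ satisfies
$$
 |\det T_d|=\prod_{(\chi,e,\psi)\in\T,\ f_\chi=d}
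 \frac{ed\sqrt N}{4\pi^2}|L(2,\chi\psi)|.
$$
In particular, $\div:V^+\otimes\Q\to D^+\otimes\Q$ is bijective.
\end{Lemma}

\begin{proof}
For fixed $v$, the number \eqref{eq:order} depends only on $u$ modulo
$(d,v)$. This proves the first assertion, and shows that only the
values $v=dt$, with $t$ modulo $N/d$, contribute to the leading term.
Let $e(t)$ be the order of $t$, which is also the width. The value of
$\div[d,a,\beta]$ at $(u,dt)$ is $\frac14e(t)dB_2(au/d+\beta t)$.

Let $\chi$ be primitive modulo $d$, with Gauss sum $\mathfrak g(\chi)$.
Let $\varphi$ be a function on $\frac dN\Z/\Z$ with the same parity as
$\chi$, and put $\hat\varphi(t)=\sum_\beta\varphi(\beta)\e(\beta t)$.
By the Fourier series of $B_2$, the map $T_d$ sends
$\chi\otimes\varphi$ to the function
$$
 (u,t)\longmapsto\bar\chi(u)\,\frac{d\,\mathfrak g(\chi)}{4\pi^2}\,e(t)
 \sum_{j\ge1}\frac{\bar\chi(j)}{j^2}\hat\varphi(jt).
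$$
Here $|\mathfrak g(\chi)|=\sqrt d$, and $\varphi\mapsto\hat\varphi$ is
$\sqrt{N/d}$ times a unitary map preserving parity. The order of $jt$
divides $e(t)$, with equality exactly when $(j,e(t))=1$. So the
operator given by the sum over $j$ is block triangular. Its diagonal
block for the order $e$ acts on functions on $G_e$, and each character
$\psi$ of the right parity is an eigenvector with eigenvalue
$L(2,\bar\chi\psi)$. Multiplying over $\chi$ gives the formula. The
Euler product shows that no factor vanishes.
\end{proof}

\subsection{A criterion for modularity}

\begin{TheoremA}[{\cite[Theorem 1.0.1]{CDT}}]
Let $f$ be holomorphic on the upper half-plane, modular of integral
weight for a subgroup of finite index in $SL_2(\Z)$, and meromorphic at
the cusps. If $f\in\Z[[q^{1/n}]]$ for some $n$, then $f$ is modular for
a congruence subgroup.
\end{TheoremA}

A \emph{congruence character} is a character whose kernel is a
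congruence subgroup. We state the next lemma for
$\Gamma=\Gamma_0(N)\cap\Gamma_1(M)$ with $M\mid N\mid M^2$; until
Section \ref{sec:general} it is used only with $M=N$. Put
$\varepsilon=2$ if $2\|M$ and $4\mid N$, and $\varepsilon=1$ otherwise.
Set
$$
 n_\infty=(2,M)\lcm(12,M),\qquad n_0=\varepsilon\,(2,M)M,
$$
and let $U(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$
and $U'(x)=\left(\begin{smallmatrix}1&0\\-x&1\end{smallmatrix}\right)$.

\begin{Lemma}\label{lem:char}
Let $\kappa$ be a congruence character of $\Gamma$. Write
$\kappa(U(1))=\e(s)$ and $\kappa(U'(N))=\e(t)$ with $s,t\in\Q/\Z$.
\begin{enumerate}
\item[(a)] If $s=t=0$, then $\kappa$ is trivial on $\Gamma_1(N)$.
\item[(b)] We have $n_\infty s=0$. If $s=0$, then $n_0t=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Extend $\kappa$ to the closure
$\prod_p\Gamma_p\subset\prod_pSL_2(\Z_p)$ of $\Gamma$. If $s_p,t_p$ are
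the $p$-primary components of $s,t$, then on $\Gamma_p$ we have
$\kappa(U(x))=\e(s_px)$ and $\kappa(U'(Nx))=\e(t_px)$ for $x\in\Z_p$.

For (a), it suffices to show that $U(\Z_p)$ and $U'(N\Z_p)$ generate
the closure of $\Gamma_1(N)$ in $SL_2(\Z_p)$. This is standard if
$p\nmid N$. If $p\mid N$, left multiplications by these matrices
successively make the lower left entry $N$, the upper left entry $1$,
and the lower left entry $0$. What remains lies in $U(\Z_p)$.

For (b), conjugate by $\operatorname{diag}(z,z^{-1})\in\Gamma_p$, where
$z\in\Z_p^\times\cap(1+M\Z_p)$. This shows that every such $z^2-1$
kills $s_p$ and $t_p$, so $\lcm(24,2M)$ kills $s$ and $t$. If
$p\nmid N$, then $U(1)$ and $U'(1)$ are conjugate in $\Gamma_p$ and
their product has order $6$. Hence $t_p=Ns_p$ and $12s_p=0$. If $2\|N$,
then $U(1)U'(2)\in\Gamma_2$ has order $4$, so $s_2=0$ implies $4t_2=0$.
These bounds give (b), prime by prime.
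\end{proof}

Let $V^0=\{x\in V^+:\wt(x)=0\}$.

\begin{Proposition}\label{prop:criterion}
For $x\in V^0$, the function $\Phi(x)$ transforms under $\Gamma_1(N)$
by a congruence character. The map $\Phi$ identifies $\FF_1(N)$ with
the group of those $x\in V^0$ for which $\ord_\infty\Phi(x)$ and
$\ord_0\Phi(x)$ are integers.
\end{Proposition}

\begin{proof}
The square $\Phi(x)^2=\Phi((1+c)x)$ is a product of weight $0$ of
functions $E_{d,a,\beta}$. By \eqref{eq:diamond}, $\Phi(x)$ transforms
under $\Gamma_1(N)$ by a character $\kappa$ of finite order. The
coefficients of $\Phi(x)$ lie in $\Z[\e(1/N)]$. Each Galois conjugate
is $\Phi(x^\sigma)$, where $x^\sigma\in V^0$ is obtained by multiplying
all third entries by an element of $G_N$. For large $j$ and any
$\alpha\in\Z[\e(1/N)]$, Theorem A applies to
$\eta^{24j}\sum_\sigma\sigma(\alpha)\Phi(x^\sigma)$. Since
$\eta^{24j}\Phi(x)$ is a linear combination of these forms, $\kappa$ is
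a congruence character. Its invariants $s,t$ are the orders of
$\Phi(x)$ at $\infty$ and $0$, modulo $\Z$. By Lemma \ref{lem:char}(a),
$\Phi(x)$ is a modular unit exactly when both orders are integers.

Conversely, let $f$ be a modular unit with leading coefficient $1$. By
Lemma \ref{lem:det} and \eqref{eq:degree}, we have $\div f=\div x$ for
some $x\in V^0\otimes\Q$. For a suitable $r\ge1$ we have $rx\in V^0$,
and $\Phi(rx)$ is a modular unit with the same divisor as $f^r$. Hence
$f=\Phi(x)$, and $f$ has coefficients in $\Q(\e(1/N))$. Their
denominators are bounded, because $\eta^{24j}f$ is a cusp form for
large $j$ and $S_{12j}(\Gamma_1(N))$ has a basis in $\Z[[q]]$
\cite[Theorem 3.52]{Shimura}. At each prime ideal, the least valuation
of a coefficient is additive on series with bounded denominators. It is
$0$ for $f^r$, hence also for $f$. Lemma \ref{lem:V} now gives
$x\in V$.
\end{proof}

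\section{Bases for the modular units}\label{sec:bases}

\subsection{Square roots}

The elements of $(1+c)V$ give products of the functions
$E_{d,a,\beta}$. We now construct the remaining elements of $V^+$.

Let $[d,a,\beta]$ be a symbol not fixed by $c$. If $d\nmid2a$, take the
least prime $p$ with $p^i\|d$ and $p^i\nmid2a$, and call the symbol
\emph{positive} if $\{a/p^i\}<1/2$. If $d\mid2a$, call it positive if
$\{\beta\}<1/2$. Let $\rho:\Sy\to\Sy$ keep the positive symbols and
kill all others. Define
$$
 \partial_p=X_p-Y_p+Z_p-1\quad(p\text{ odd}),\qquad
 \partial_2=Y_2X_2(X_2-Y_2)+Z_2(Z_2-1).
$$
For $\beta\in\{0,\frac12\}$ and squarefree $m=p_1\cdots p_l$, where
$p_1<\dots<p_l$, define $\xi_{m,\beta}\in\Sy$ recursively by
\begin{equation}\label{eq:xi}
 \xi_{1,\beta}=[1,0,\beta],\qquad
 \xi_{m,\beta}=\rho\sum_{i=1}^l(-1)^{i-1}\partial_{p_i}\xi_{m/p_i,\beta}.
\end{equation}
Put $\Xi_{m,\beta}=\Phi(\xi_{m,\beta})$. Thus $\Xi_{1,0}=\eta(\tau)$
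and $\Xi_{1,1/2}=\eta(2\tau)/\eta(\tau)$. Call $(m,\beta)$
\emph{admissible} in either of the following cases:
\begin{itemize}
\item $m$ is odd, $m\mid N$ and $N\beta=0$ in $\Q/\Z$;
\item $m$ is even, $4m\mid N$ and $\beta=0$.
\end{itemize}
In both cases $\xi_{m,\beta}\in\Sy_N$.

\begin{Lemma}\label{lem:xi}
Let $(m,\beta)$ be admissible. Then
$c\xi_{m,\beta}=\mu(m)\xi_{m,\beta}$ in $V$. The leading term of
$\xi_{m,\beta}$ is $\epsilon_m\otimes[\beta]\in W_m$ if $m$ is odd, and
$\epsilon_{2m}\otimes([0]+[\frac12])\in W_{2m}$ if $m$ is even.
\end{Lemma}

\begin{proof}
Let $\Sy'$ be the span of the symbols not fixed by $c$. It is stable
under $X_p,Y_p,Z_p$. On $\Sy/\Sy'$ we have $X_p=Y_p$ and $Z_p=1$ for
odd $p$. In the same quotient, $X_2-Y_2$ sends a fixed symbol
$[d,a,\beta']$ to $\pm[2d,d,\beta']$, which $X_2$ kills. Similarly
$Z_2-1$ sends it to $\pm[d,a,\frac12]$, which $Z_2$ kills. Hence
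$\partial_p\Sy\subset\Sy'$ for all $p$.

Clearly $\partial_p\Sy_{N/p}\subset\RR_N$ for odd $p\mid N$. If
$8\mid N$, then $\partial_2\Sy_{N/8}\subset\RR_N$, because
$$
 \partial_2=(X_2-1)Y_2(X_2+1-Y_2)+(Y_2-Z_2)(1-Y_2-Z_2).
$$
Drop $\beta$ from the notation and write \eqref{eq:xi} as
$\xi_m=\rho y_m$. Then $y_m\in\Sy'\cap\RR_N$. We claim that, in $\Sy$,
\begin{equation}\label{eq:zigzag}
 (1-\mu(m)c)\xi_m=y_m\qquad(m>1).
\end{equation}
Exactly one symbol in each two-element orbit of $c$ is positive, so it
suffices to prove $cy_m=-\mu(m)y_m$. This is clear for $l=1$. For
$l>1$, induction gives
$$
 (1+\mu(m)c)y_m=\sum_i(-1)^{i-1}\partial_{p_i}y_{m/p_i}=0,
$$
since each $\partial_{p_i}\partial_{p_j}\xi_{m/p_ip_j}$ occurs twice,
with opposite signs. This proves \eqref{eq:zigzag} and the first
assertion.

Put $\hat m=m$ for odd $m$ and $\hat m=2m$ for even $m$. For odd $m$,
the symbols in $\xi_m$ have first entry dividing $m$; call
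$[m,a,\beta']$ a \emph{top} symbol if $a\in G_m$. For even $m$, each
symbol in $\xi_m$ either has first entry dividing $m/2$, or is
$Y_2[4d,a,\beta']$ with $d\mid m/2$; call it a top symbol if it is
$Y_2[\hat m,a,\beta']$ with $a\in G_{\hat m}$. As $Y_2=Z_2$ in $V$, the
symbols other than the top ones lie in $V_{\prec\hat m}$ in both cases.

Top symbols arise only from top symbols, through the terms $X_p$ ($p$
odd) and $Y_2X_2^2$ of the operators $\partial_p$. So they have third
entry $\beta$, and we may record the top part of $\xi_m$ as an element
$\theta_m\in\Z[G_{\hat m}]$. The top part of $\partial_p\xi_{m/p}$ is
the pullback of $\theta_{m/p}$ to $G_{\hat m}$. On top symbols, $\rho$
keeps the $a$ with $\{a/\hat p_1\}<1/2$. For $i>1$ the pullback of
$\theta_{m/p_i}$ is already supported on such $a$, and it vanishes in
$A_{\hat m}$. The term $i=1$ contributes
$\epsilon_{\hat p_1}\otimes\theta_{m/p_1}$. By induction,
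$\theta_m=\epsilon_{\hat m}$ in $A_{\hat m}$. For even $m$ it remains
to use $Y_2[\hat m,a,0]=[\hat m,a,0]+[\hat m,a,\frac12]$ in $V$.
\end{proof}

\subsection{The bases}

\begin{Theorem}\label{thm:free}
Let $N\ge5$. The following functions form a basis of $\Phi(V^+)$:
\begin{enumerate}
\item[(i)] $E_{d,a,\beta}$, where $d\mid N$ and $(a,\beta)\in\B_d$;
\item[(ii)] $\Xi_{m,\beta}$, where $(m,\beta)$ is admissible and $\mu(m)=1$;
\item[(iii)] $E_{4m,1,0}$, where $m$ is odd, $4m\mid N$ and $\mu(m)=-1$.
\end{enumerate}
Up to a constant, every modular unit on $X_1(N)$ is uniquely a product
of integral powers of the listed functions other than $\Xi_{1,0}=\eta$.
Such a product is a modular unit if and only if its orders at $\infty$
and $0$ are integers.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:W}, a basis of $W_d^+$ consists of the elements
$(1+c)([a]\otimes[\beta])$ with $(a,\beta)\in\B_d$, together with the
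$\epsilon_d\otimes[\beta]$, $2\beta=0$, if $d$ is special and
$\omega(d)$ is even. Call $d$ \emph{exceptional} if $d=4m$ with $m$ as
in (iii). For such $d$, the proof of Lemma \ref{lem:W} shows that the
leading term of $(1+c)[d,1,0]$ is $2\epsilon_d\otimes[0]$ plus a
combination of the leading terms in (i).

By Lemma \ref{lem:xi}, the listed elements therefore have independent
leading terms, and these generate $W_d^+$ unless $d$ is exceptional. In
the exceptional case they generate a subgroup of index $2$ not
containing $\epsilon_d\otimes[0]$. It remains to show that then
$\epsilon_d\otimes[0]\notin\gr_dV^+$.

Let $d=4m$ be exceptional, and identify $G_{4m}$ with
$\{\pm1\}\times G_m$. Define $\lambda_\pm:\Z[G_m]\to V/V_{\prec m}$ by
$\lambda_\pm[a]=[4m,(\pm1,a),0]$. These maps factor through $A_m$,
because $4m/p\prec m$ for $p\mid m$. The element
$x=\lambda_+(\epsilon_m)$ has leading term $\epsilon_d\otimes[0]$, and
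$cx=\lambda_-(c\epsilon_m)=-\lambda_-(\epsilon_m)$. The relations at
$2$ give
$$
 [4m,(1,a),0]+[4m,(-1,a),0]=[m,a,0]-[m,a/2,0]-[m,a/2,\tfrac12].
$$
So $(1-c)x$ lies in $W_m$, and its component at $[\frac12]$ is
$-\sigma\epsilon_m$, where $\sigma$ is the automorphism
$[a]\mapsto[a/2]$ of $A_m$.

Suppose that $x+y$ is fixed by $c$ for some
$y\in V_{\prec4m}/V_{\prec m}$. This group is $W_m$, as $W_{2m}=0$.
Then $(1-c)x\in(1-c)W_m$, whence $\epsilon_m\in(1-c)A_m$. This
contradicts Lemma \ref{lem:W}. The listed functions thus form a basis,
and moreover
\begin{equation}\label{eq:grV}
 (W_d^+:\gr_dV^+)=\begin{cases}2,&\text{if $d$ is exceptional},\\
 1,&\text{otherwise}.\end{cases}
\end{equation}
All the listed functions except $\eta$ have weight $0$, so the other
assertions follow from Proposition \ref{prop:criterion}.
\end{proof}

We now solve the two integrality conditions. For $N\le6$ the curve has
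genus $0$, and a Hauptmodul with its pole at $\infty$ gives a basis by
subtracting its values at the other cusps. So let $N\ge7$.

Put $N_1=N/2$ if $2\|N$, and $N_1=N$ otherwise. Choose $a_1$ with
$0<a_1<N_1$ such that $E_{N_1,a_1,0}$ occurs in Theorem \ref{thm:free}.
There is such a function in (i) if $N_1$ has a prime-power factor at
least $5$, and in (iii) in the remaining case $N_1=12$. Set
$$
 F_0=\frac{E_{1,0,1/N}^2E_{1,0,3/N}}{E_{1,0,2/N}^3},\qquad
 F_\infty=\begin{cases}
 E_{N_1,a_1,0}\,\Xi_{1,1/2}^3,&\text{if }2\|N,\\
 E_{N_1,a_1,0},&\text{otherwise}.\end{cases}
$$
Recall that here $n_\infty=(2,N)\lcm(12,N)$ and $n_0=(2,N)N$.

\begin{Theorem}\label{thm:basis}
Let $N\ge7$. For each $f\in\Phi(V^0)$ there are unique integers
$0\le i<n_\infty$ and $0\le j<n_0$ such that
$f^\natural=fF_\infty^iF_0^j$ has integral orders at $\infty$ and $0$.
A basis of $\FF_1(N)$ is given by
$$
 F_0^{n_0},\qquad (F_\infty^{n_\infty})^\natural,\qquad f^\natural,
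$$
where $f$ runs over the functions of Theorem \ref{thm:free} other than
$\eta$, $E_{1,0,3/N}$ and $E_{N_1,a_1,0}$.
\end{Theorem}

\begin{proof}
By \eqref{eq:order}, we have $\ord_\infty F_0=0$, while
$\ord_0F_0=(N-1)/(2N)$ has order $n_0$ in $\Q/\Z$. Next,
$$
 \ord_\infty E_{N_1,a_1,0}=\frac{a_1(a_1-N_1)}{2N_1}+\frac{N_1}{12}.
$$
In $\Q/\Z$ the two terms have the coprime orders $(2,N_1)N_1$ and
$12/(12,N_1)$. When $2\|N$, the factor $\Xi_{1,1/2}^3$ adds $1/8$. So
$\ord_\infty F_\infty$ has order $n_\infty$ in all cases. Lemma
\ref{lem:char}(b) now gives the existence and uniqueness of $i$, and
then of $j$.

Replacing $E_{1,0,3/N}$ by $F_0$, $E_{N_1,a_1,0}$ by $F_\infty$, and
each remaining $f\ne\eta$ by $f^\natural$ is a unimodular change of
basis of $\Phi(V^0)$. The $f^\natural$ are modular units. The modular
units in the group generated by $F_0$ and $F_\infty$ have the basis
$F_0^{n_0}$, $(F_\infty^{n_\infty})^\natural$.
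\end{proof}

The first paragraph of this proof also applies to $N=5,6$, with
$a_1=1$. Hence
\begin{equation}\label{eq:index}
 (\Phi(V^0):\FF_1(N))=n_0n_\infty\qquad(N\ge5).
\end{equation}

\medskip
\noindent{\bf Example.} Let $N=15$. We have
$$
 \xi_{3,0}=[3,1,0]+[1,0,\tfrac13],\qquad
 \xi_{5,0}=[5,1,0]+[5,2,0]+[1,0,\tfrac15]+[1,0,\tfrac25],
$$
and one more step of \eqref{eq:xi} gives
$$
 \Xi_{15,0}^2=\frac{E_{15,3,0}}{E_{15,2,0}E_{15,4,0}E_{15,5,0}}\cdot
 \frac{E_{5,1,2/3}E_{5,2,2/3}}{E_{3,1,3/5}E_{3,1,4/5}}\cdot
 \frac{E_{1,0,2/15}E_{1,0,1/3}}{E_{1,0,1/5}E_{1,0,4/15}}.
$$
The sixteen functions of Theorem \ref{thm:free} may be taken to be
$\eta$, $\Xi_{15,0}$, $E_{15,7,0}$, $E_{5,1,1/3}$ and
$$
 E_{1,0,b/15}\ (1\le b\le7),\qquad E_{3,1,b/5}\ (b=1,2),\qquad
 E_{5,2,b/3}\ (b=0,1,2).
$$
The pairs $(\ord_\infty,\ord_0)$ for $F_0$, $F_\infty=E_{15,7,0}$ and
$\Xi_{15,0}$ are $(0,\frac7{15})$, $(-\frac{37}{60},\frac1{12})$ and
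$(\frac3{20},-\frac1{60})$. Thus
$\Xi_{15,0}^\natural=\Xi_{15,0}F_\infty^{57}F_0^7$. This modular unit
does not lie in $\Phi((1+c)V)$, since
$\epsilon_{15}\notin(1+c)A_{15}$.

\section{The cuspidal class number}\label{sec:h}

Put $\iota(l)=\lfloor2^{l-2}\rfloor$. We first prove the counterpart of
\eqref{eq:grV} for the cusps.

\begin{Lemma}\label{lem:grD}
Let $C_n$ be the group of integer-valued functions on $G_n$, filtered
as in the definition of $D$, with graded pieces $A_d$ for $d\mid n$.
Let $l$ be the number of prime powers $p^i\|n$ with $p^i>2$. Then
$\prod_{d\mid n}(A_d^+:\gr_dC_n^+)=2^{\iota(l)}$.
\end{Lemma}

\begin{proof}
We may assume $l\ge1$. Since $\gr_dC_n^+\supset(1+c)A_d$, Lemma
\ref{lem:W} shows that the index is $1$ unless $d$ is special with
$\omega(d)$ even. In that case it is $1$ or $2$ according as
$\epsilon_d$ lies in $\gr_dC_n^+$ or not.

Let $r=4$ if $4\mid n$, and otherwise let $r$ be the least odd prime
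dividing $n$. For special $d$, let $\delta_d$ be the indicator function
of the $u$ with $\{u/p^i\}<1/2$ for all $p^i\|d$. Its leading term is
$\epsilon_d$, and $c\delta_d=\prod_{p^i\|d}(1-\delta_{p^i})$. Expanding
the product shows that, if $r\mid d$, then
\begin{equation}\label{eq:delta}
 \big(1-(-1)^{\omega(d)}c\big)\delta_d\quad
 \text{has leading term}\quad\epsilon_{d/r}.
\end{equation}

Now let $\omega(d)$ be even. If $r\nmid d$, then \eqref{eq:delta} for
$rd$ shows that $\epsilon_d\in\gr_dC_n^+$. If $r\mid d$, then $A_{d'}=0$
for each divisor $d'$ of $n$ with $d/r\prec d'\prec d$, because
$2\|d'$. An even function with leading term $\epsilon_d$ would then
give $\epsilon_{d/r}\in(1-c)A_{d/r}$ by \eqref{eq:delta}, which is
false. There are $\iota(l)$ special divisors $d$ with $r\mid d$ and
$\omega(d)$ even.
\end{proof}

Let $k$ be the number of odd primes dividing $N$, and define
$$
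 \nu(N)=\begin{cases}
 \lfloor2^{k-2}\rfloor,&\text{if $N$ is odd or $4\|N$},\\
 2\lfloor2^{k-2}\rfloor,&\text{if $2\|N$},\\
 \lfloor2^{k-1}\rfloor,&\text{if $8\mid N$}.\end{cases}
$$

\begin{Theorem}\label{thm:h}
For every $N\ge5$,
$$
 h_1(N)=\frac{576\,(2,N)^2}{2^{\nu(N)}(12,N)}\prod_{p\mid N}\frac{p^2}{p^2-1}
 \prod_{(\chi,e,\psi)\in\T}\frac{ef_\chi\sqrt N}{4\pi^2}|L(2,\chi\psi)|.
$$
\end{Theorem}

\begin{proof}
Indices are multiplicative along the filtration, so
$$
 (D^+:\div V^+)=\prod_{d\mid N}|\det T_d|\,
 \frac{(W_d^+:\gr_dV^+)}{(W_d^+:\gr_dD^+)}.
$$
By \eqref{eq:grV}, the product of the numerators is $2^{\iota(k+1)}$ if
$4\mid N$, and $1$ otherwise. For the denominators, write
$D=\bigoplus_{v}C_{(v,N)}$. The involution interchanges the summands
for $v$ and $-v$, so those with $v\ne-v$ contribute $1$. Lemma
\ref{lem:grD} applies to $v=0$ and, for even $N$, to $v=N/2$. The
exponent of $2$ in the product of the denominators is therefore
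$$
 \iota(k),\qquad2\iota(k),\qquad\iota(k+1)+\iota(k),\qquad2\iota(k+1)
$$
for $N$ odd, $2\|N$, $4\|N$ and $8\mid N$, respectively. Hence
$(D^+:\div V^+)=2^{-\nu(N)}\prod_d|\det T_d|$.

The degree maps $D^+$ onto $\Z$. By \eqref{eq:degree} it maps
$\div V^+$ onto $\frac{I_N}{24}\Z$, since $\eta$ has weight $1/2$. With
\eqref{eq:index} this gives
$$
 h_1(N)=n_0n_\infty\,(\DD_1(N):\div V^0)
 =\frac{24\,n_0n_\infty}{I_N}\,(D^+:\div V^+).
$$
Lemma \ref{lem:det} completes the proof.
\end{proof}

\noindent{\bf Remark.} If $\theta$ is the primitive character inducing
$\chi\psi$, the functional equation gives
$$
 |L(2,\chi\psi)|=\pi^2f_\theta^{-3/2}|B_{2,\theta}|
 \prod_{p\mid ef_\chi}|1-\theta(p)p^{-2}|.
$$
For squarefree $N$, each even $\theta$ occurs once for each $e\mid N$.
In the corresponding factor of Theorem \ref{thm:h}, a prime
$p\mid f_\theta$ contributes $1$. A prime $p\mid N/f_\theta$
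contributes $p^{1/2}$ if $p\nmid e$, and $p^{3/2}|1-\theta(p)p^{-2}|$
if $p\mid e$. Multiplying over $e$ and pairing conjugate characters
gives \eqref{eq:squarefree}.

\section{The curves $X(M)$ and $X_1(n,M)$}\label{sec:general}

Let $n\mid M$, and let $X_1(n,M)$ be the curve attached to
$\Gamma(n)\cap\Gamma_1(M)$. Thus $X_1(M,M)=X(M)$. We assume $M\ge5$,
since the genus is $0$ otherwise. Put $N=nM$. Replacing $f(\tau)$ by
$f(n\tau)$ identifies this curve with that of
$\Gamma=\Gamma_0(N)\cap\Gamma_1(M)$, and we work with $\Gamma$. The
numbers $\varepsilon,n_0,n_\infty$ are those of Lemma \ref{lem:char}.

Let $H=\ker(G_N\to G_M)\cong\Gamma/\Gamma_1(N)$. The width of $u/v$ for
$\Gamma$ is the least $w\ge1$ with $N\mid v^2w$ and $M\mid vw$. When
$(v,N)=N/e$, it equals
$$
 w_e=\lcm\Big(\frac e{(e,N/e)},\ \frac M{(M,N/e)}\Big).
$$

\begin{Theorem}\label{thm:general}
{\rm(a)} Up to a constant, every modular unit on $\Gamma$ is uniquely a
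product of integral powers of the following functions:
\begin{enumerate}
\item[(i)] $\prod_{\beta\in O}E_{d,a,\beta}$, where $d\mid M$,
 $a\in\A_d$ and $O$ is an $H$-orbit in $\frac dN\Z/\Z$, one pair being
 taken from each two-element set $\{(a,O),(a^*,-O)\}$;
\item[(ii)] the functions in Theorem \ref{thm:free}(ii) other than $\eta$;
\item[(iii)] if $\varepsilon=1$, the functions in Theorem
 \ref{thm:free}(iii); if $\varepsilon=2$, the functions
 $\Xi_{m,1/2}(2\tau)$ with $m\mid M$ odd and $\mu(m)=1$.
\end{enumerate}
Such a product is a modular unit if and only if its orders at $\infty$,
$0$ and $1/M$ are integers.

{\rm(b)} The cuspidal class number of $X_1(n,M)$ is
$$
 \frac{576\,\varepsilon\,(2,M)^2}{2^{\nu}(12,M)}\prod_{p\mid M}\frac{p^2}{p^2-1}
 \prod_{(\chi,e,\psi)}\frac{w_ef_\chi\sqrt N}{4\pi^2}|L(2,\chi\psi)|.
$$
The last product is over the triples in $\T$ for which the conductors
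of $\chi$ and $\psi$ divide $M$. The exponent is $\nu=\nu(N)$ if
$\varepsilon=1$, and $\nu=3\lfloor2^{k-2}\rfloor$ if $\varepsilon=2$.
\end{Theorem}

\begin{proof}
\emph{Invariants of $H$.} Let $z\in H$ act on $V$ by
$[d,a,\beta]\mapsto[d,za,z^{-1}\beta]$, and on $D$ by the same formula
for $\langle d,a,\beta\rangle$. Then $(D^H)^+$ is the group of cuspidal
divisors for $\Gamma$.

Suppose that $d\nmid M$, and choose $p^i\|d$ and $p^s\|M$ with
$i>s\ge1$. Let $K\subset H$ consist of the elements that are $1$ modulo
$p^{i-1}$ and modulo the prime-to-$p$ part of $N$. The exponent of $p$
in $N/d$ is at most $2s-i<i-1$, so $K$ fixes $\frac dN\Z/\Z$. Its image
in $G_d$ is the kernel of $G_d\to G_{d/p}$. Hence the sum of the
elements of $K$ kills $W_d$, and $W_d^H=0$.

If $d\mid M$, then $H$ acts trivially on $A_d$, and the sums
$\sum_{\beta\in O}[a]\otimes[\beta]$ with $a\in\A_d$ form a basis of
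$W_d^H$. They lift to the corresponding sums in $V^H$ and $D^H$. Thus
$\gr_dV^H=\gr_dD^H=W_d^H$. Lemma \ref{lem:W} holds for $W_d^H$, with
orbits in place of the elements $\beta$ and with the same proof. An
orbit of elements of order $e$ satisfies $O=-O$ if and only if
$(e,M)\le2$. Such an orbit is $\{0\}$, $\{\frac12\}$ or, when
$\varepsilon=2$, $\{\pm\frac14\}$.

\emph{The generators.} If $(m,\beta)$ is admissible, every symbol
$[d,a,\beta']$ in $\xi_{m,\beta}$ has $Ma/d\in\Z$ and $M\beta'=0$. For
even $m$ this uses that $8\mid N$ forces $4\mid M$. So
$\xi_{m,\beta}\in V^H$. If $\varepsilon=2$ and $m$ is as in (iii), then
$Z_2\xi_{m,1/2}$ lies in $(V^H)^+$, gives the function
$\Xi_{m,1/2}(2\tau)$, and has leading term
$\epsilon_m\otimes([\frac14]+[-\frac14])$.

The leading terms of $\eta$ and of the listed functions therefore form
a basis of $(W_d^H)^+$, except for the exceptional $d\mid M$. There
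they form a basis of a subgroup of index $2$ not containing
$\epsilon_d\otimes[0]$, and we know that this element is not in
$\gr_dV^+$. Hence these functions form a basis of $\Phi((V^H)^+)$, and
\eqref{eq:grV} holds for the $H$-invariants when $d\mid M$.

\emph{Modularity.} By \eqref{eq:diamond}, Lemma \ref{lem:V} and
Proposition \ref{prop:criterion}, every modular unit on $\Gamma$ is a
constant times $\Phi(x)$ with $x\in(V^0)^H$. Conversely, each such
$\Phi(x)$ transforms under $\Gamma$ by a congruence character. The
group $\Gamma/\Gamma_1(N)$ is cyclic of order $n$. It is generated by
$\left(\begin{smallmatrix}1-M&1\\-M^2&1+M\end{smallmatrix}\right)$,
which also generates the stabilizer of $1/M$. Lemma \ref{lem:char}(a)
now proves (a). By Lemma \ref{lem:char}(b), the modular units have
index at most $nn_0n_\infty$ in $\Phi((V^0)^H)$.

Three elements of $\Phi((V^0)^H)$ show that equality holds. The
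function $F_\infty$ formed at level $M$ with $a_1=1$ has $\ord_\infty$
of order $n_\infty$ in $\Q/\Z$. The function
$E_{n,0,1/M}^2E_{n,0,3/M}/E_{n,0,2/M}^3$ has $\ord_\infty=0$ and
$\ord_0=(M-1)/(2M)$. If $\varepsilon=2$, we multiply it by
$\eta(\tau)^2\eta(4\tau)/\eta(2\tau)^3$, whose orders are $0$ and
$N/32$. In either case $\ord_0$ then has order $n_0$ in $\Q/\Z$.
Finally, by \eqref{eq:order}, the function
$$
 E_{M,2,1/n}E_{M,1,0}\big/\big(E_{M,2,0}E_{M,1,1/n}\big)
$$
has order $0$ at $\infty$ and at $0$, and order congruent to $1/n$
modulo $\Z$ at $1/M$.

\emph{The index.} Restrict the proof of Lemma \ref{lem:det} to
$d\mid M$ and to $H$-invariant $\varphi$. The Fourier transform
preserves $H$-invariance. The characters $\psi$ that remain are those
of conductor dividing $M$, and the width $e$ is replaced by $w_e$. The
product of the determinants is thus the last product in (b).

We have $D^H=\bigoplus C_{(v,M)}$, summed over the $H$-orbits of $v$.
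The orbits stable under $c$ are those of $0$, of $N/2$ if $N$ is even,
and of $N/4$ if $\varepsilon=2$. If $\varepsilon=1$, Lemma
\ref{lem:grD} and \eqref{eq:grV} give the same powers of $2$ as in the
proof of Theorem \ref{thm:h}. If $\varepsilon=2$, no divisor of $M$ is
exceptional, and each of the three orbits contributes $2^{-\iota(k)}$.
The curve has degree $I_N/n$ over $X(1)$. As in Theorem \ref{thm:h},
the class number is therefore the product of the determinants times
$2^{-\nu}\cdot24\,n^2n_0n_\infty/I_N$. This is (b).
\end{proof}

\section{Computational results}\label{sec:tables}

The following values are obtained by evaluating the formulas of
Theorems \ref{thm:h} and \ref{thm:general}.
$$\extrarowheight2pt
\begin{array}{c||l}\hline\hline
N&h_1(N)\\ \hline\hline
14&2\cdot3^2\\
15&2^5\\
16&2^4\cdot5^2\\
18&3^2\cdot7^2\\
20&2^4\cdot3\cdot5^4\\
21&2^4\cdot7^4\cdot13^2\\
24&2^{10}\cdot3^4\cdot5^2\\
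30&2^{13}\cdot3\cdot5^2\cdot17^4\\ \hline\hline
\end{array}\qquad\qquad
\begin{array}{c||l}\hline\hline
\text{curve}&\text{class number}\\ \hline\hline
X_1(2,10)&2^2\cdot3\\
X_1(2,12)&2^4\\
X_1(3,9)&3^3\\
X_1(4,8)&2^4\\
X(6)&2^2\cdot3\\
X(7)&2^6\cdot7^3\\
X(8)&2^{18}\\
X(10)&2^{10}\cdot3^9\cdot5^8\\ \hline\hline
\end{array}
$$
The value $h_1(14)=18$ agrees with \cite{T4}. The formulas give $1$, as
they must, for the genus $0$ curves $X_1(8)$, $X_1(9)$, $X_1(12)$,
$X(5)$, $X_1(2,6)$, $X_1(3,6)$ and $X_1(2,8)$.

For any given $N$, Theorem \ref{thm:basis} and \eqref{eq:order} produce
an integer matrix whose Smith normal form gives the structure of
$\CC_1(N)$. We do not obtain a closed formula for its invariant
factors.

\begin{thebibliography}{99}

\bibitem{Anderson} G.~W. Anderson, \emph{A double complex for computing
the sign-cohomology of the universal ordinary distribution}, Contemp.
Math. 224 (1999), 1--27.

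\bibitem{Beeson} A.~Beeson, \emph{Groups of special units}, Ph.D.
thesis, University of California, San Diego.

\bibitem{Brunault} F.~Brunault, \emph{Bernoulli determinants and
cuspidal subgroups}, arXiv:2607.13536.

\bibitem{CDT} F.~Calegari, V.~Dimitrov and Y.~Tang, \emph{The unbounded
denominators conjecture}, J. Amer. Math. Soc. 38 (2025);
arXiv:2109.09040.

\bibitem{Das} P.~Das, \emph{Algebraic gamma monomials and double
coverings of cyclotomic fields}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem{GK} R.~Gold and J.~Kim, \emph{Bases for cyclotomic units},
Compositio Math. 71 (1989).

\bibitem{Kubert} D.~S. Kubert, \emph{The square root of the Siegel
group}, Proc. London Math. Soc. (3) 43 (1981).

\bibitem{KL} D.~S. Kubert and S.~Lang, \emph{Modular units}, Springer,
1981.

\bibitem{Kucera} R.~Ku\v cera, \emph{On bases of the Stickelberger
ideal and of the group of circular units of a cyclotomic field}, J.
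Number Theory 40 (1992).

\bibitem{Lup1} E.~Lupoian, \emph{Modular units on $X_1(p)$ and
quotients of the cuspidal group}, arXiv:2502.04084.

\bibitem{Lup2} E.~Lupoian, \emph{Cuspidal class number formulae for
intermediate modular curves of prime level}, arXiv:2610.23690.

\bibitem{NNWZZ} F.~Najman, P.~Nie, J.~Wei, W.~Zhu and K.~Zou,
\emph{Rational torsion of modular Jacobians}, arXiv:2612.16634.

\bibitem{Shimura} G.~Shimura, \emph{Introduction to the arithmetic
theory of automorphic functions}, Princeton University Press, 1971.

\bibitem{Sinnott} W.~Sinnott, \emph{On the Stickelberger ideal and the
circular units of a cyclotomic field}, Ann. of Math. 108 (1978).

\bibitem{Streng} M.~Streng, \emph{Generators of the group of modular
units for $\Gamma^1(N)$ over the rationals}, Ann. H. Lebesgue 6 (2023),
95--116.

\bibitem{T1} T.~Takagi, \emph{The cuspidal class number formula for the
modular curves $X_1(p^m)$}, J. Algebra 158 (1993).

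\bibitem{T2} T.~Takagi, \emph{The cuspidal class number formula for the
modular curves $X_1(3^m)$}, J. Math. Soc. Japan 47 (1995).

\bibitem{T3} T.~Takagi, \emph{The cuspidal class number formula for the
modular curves $X_1(2^{2n+1})$}, J. Algebra 319 (2008).

\bibitem{T4} T.~Takagi, \emph{The cuspidal class number formula for the
modular curves $X_1(2p)$}, J. Math. Soc. Japan 64 (2012), 23--85.

\bibitem{Yang} Y.~Yang, \emph{Modular units and cuspidal divisor class
groups of $X_1(N)$}, J. Algebra 322 (2009); arXiv:0712.0629.

\bibitem{YY} Y.~Yang and J.-D. Yu, \emph{Structure of the cuspidal
rational torsion subgroup of $J_1(p^n)$}, J. London Math. Soc. (2) 82
(2010); arXiv:0803.3732.

\bibitem{Yu} J.~Yu, \emph{A cuspidal class number formula for the
modular curves $X_1(N)$}, Math. Ann. 252 (1980), 197--216.

\end{thebibliography}

\end{document}
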